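\documentclass[aps,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Ergotropy from Geometric Phases in Relaxing Quantum Systems of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the geometric phase acquired by a finite quantum system while it thermalizes determines the ergotropy of its initial state. Two such systems whose geometric phases agree on an interval of time start with the same ergotropy, even if their dimensions, Hamiltonians, states, temperatures and relaxation rates all differ. We assume that the state is analytic in time, that it does not oscillate indefinitely in the interaction picture, and that its initially nonzero eigenvalues stay positive and simple. These conditions hold for almost every initial state under a master equation with detailed balance, and they allow non-Markovian decay. If the Hamiltonian is known and has distinct transition frequencies, the phase also fixes the coherent and incoherent ergotropies separately for almost every state, under dissipation or pure dephasing. We give explicit inversion formulas near equilibrium and for a weakly damped qubit. We also extend the qubit relation of Lombardo and Villar from pure dephasing to arbitrary dynamics and mixed initial states, which answers a question they left open.
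\end{abstract}

\maketitle

\section{Introduction}

The ergotropy of a quantum state is the largest mean work that a cyclic unitary process can draw from it~\cite{ABN}. It is the standard measure of the useful charge of a quantum battery. It splits into an incoherent part $\E_i$, obtained by reordering the energy populations, and a coherent part $\E_c$~\cite{Francica}. Because it depends on the spectrum of the state, it is not the mean value of a fixed observable, and it is natural to ask which data determine it.

In Ref.~\cite{Li}, the two parts were extracted separately from a superconducting qubit. The authors of Ref.~\cite{Pagliaro} certify lower bounds on the ergotropy from partial measurements, given the Hamiltonian. In Ref.~\cite{Xuan}, the coherent part is combined with a distance between states to bound the discharging power.

The geometric phase (GP) is a datum of a different kind, since it depends only on the path followed by the state. Berry's construction~\cite{Berry} was carried over to mixed states in Ref.~\cite{Sjoqvist} and to nonunitary evolutions in Ref.~\cite{Tong}. The GP has since been computed for dissipative qubits~\cite{Banerjee,Chen} and proposed as a way to identify the qubit--bath coupling~\cite{Dajka}. Sun \textit{et al.}~\cite{Sun} recently reduced the GP of a loop of oscillator steady states to the eigenvalues of one state and the mean excitation numbers of its eigenvectors.

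The closest work to ours is that of Lombardo and Villar~\cite{LV}. For a qubit of frequency $\Omega$, prepared in a pure state with inverted populations and subject to pure dephasing, they found that after a whole number of cycles
\begin{equation}
\Phi_g=-\int_0^T dt\,\Omega\,\frac{\E_c(t)}{2\E_c(t)+\E_i}.
\label{LV}
\end{equation}
They suggested using the GP to infer the ergotropy, and asked whether a comparable relation survives when energy is exchanged with the environment.

In what follows, we first extend Eq.~(\ref{LV}) to arbitrary qubit dynamics. We then turn to the inverse problem in any dimension, which is our main subject. A thermal bath carries the eigenvectors of the state to the energy levels in exactly the order that defines the passive state. We show that the GP records the mean energy released in this rearrangement, which is the ergotropy, and that no knowledge of the system or the bath is needed to fix it (Theorem~\ref{main}). Next we separate the coherent and incoherent parts (Theorem~\ref{parts}). We end with explicit formulas and with the effect of finite, imperfect data.

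\section{Geometric Phase and Ergotropy for a Relaxing System}

We set $\hbar=1$ and write $H=\sum_{m=1}^d\epsilon_m|m\rangle\langle m|$ with $\epsilon_1\le\dots\le\epsilon_d$. The state $\rho(t)$ has eigenvalues $r_1(t)\ge\dots\ge r_d(t)$, eigenvectors $\psi_k(t)$ and populations $p_m=\langle m|\rho|m\rangle$. Its ergotropy is~\cite{ABN}
\begin{equation}
\E=\Tr\rho H-\min_U\Tr U\rho U^\dagger H=\sum_k r_k\,(E_k-\epsilon_k),
\qquad E_k=\langle\psi_k|H|\psi_k\rangle .
\label{erg}
\end{equation}
For nondegenerate $H$, $\E_i$ is the ergotropy of $\sum_m p_m|m\rangle\langle m|$, and $\E_c=\E-\E_i$.

Let $n$ be the rank of $\rho(0)$, and suppose that $r_1,\dots,r_n$ remain simple. The GP of Ref.~\cite{Tong}, which is the one used in Ref.~\cite{LV}, is $\Phi_g(t)=\arg Z(t)$ wherever $Z(t)\neq0$, with
\begin{equation}
Z(t)=\sum_{k\le n}\sqrt{r_k(0)r_k(t)}\,\langle\psi_k(0)|\psi_k(t)\rangle\,
e^{-\int_0^t\langle\psi_k|\dot\psi_k\rangle dt'} .
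\label{Z}
\end{equation}

We shall use the interaction picture, $\tilde\rho(t)=e^{iHt}\rho(t)e^{-iHt}$. Let $Q_k=|\phi_k\rangle\langle\phi_k|$ be the eigenprojectors of $\tilde\rho$. We fix the phases by the transport equation $\dot\phi_k=[\dot Q_k,Q_k]\phi_k$~\cite{Kato}, so that $\langle\phi_k|\dot\phi_k\rangle=0$. The choice $\psi_k=e^{-iHt}\phi_k$ gives $\langle\psi_k|\dot\psi_k\rangle=-iE_k$. Hence, for any continuously differentiable evolution,
\begin{equation}
Z(t)=\sum_{k\le n}\sqrt{r_k(0)r_k(t)}\,
\langle\phi_k(0)|e^{-i(H-\epsilon_k)t}|\phi_k(t)\rangle\,
e^{i\int_0^t(E_k-\epsilon_k)dt'} .
\label{Zint}
\end{equation}
The rates in the last exponent are the quantities whose average is the ergotropy in Eq.~(\ref{erg}).

\subsection{The Dissipative Qubit}

Let $d=2$ and $\epsilon_2-\epsilon_1=\Omega>0$. Consider any continuously differentiable path along which the coherence is nonzero, and write $\langle2|\rho|1\rangle=|\langle2|\rho|1\rangle|e^{-i\varphi}$. The eigenvectors are
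\begin{equation}
\psi_1=\sqrt{1-s}\,|1\rangle+\sqrt{s}\,e^{-i\varphi}|2\rangle,\qquad
\psi_2=\sqrt{1-s}\,|2\rangle-\sqrt{s}\,e^{i\varphi}|1\rangle ,
\end{equation}
with $0<s(t)<1$. Equation~(\ref{erg}) gives $\E=\Omega Rs$, where $R=r_1-r_2$. The quantity $\mathcal C=\Omega R$ is the battery capacity, that is, the width of the energy range accessible by unitaries~\cite{Yang}. Thus $s=\E/\mathcal C$ is the charged fraction of the battery. From $p_2-p_1=R(2s-1)$ we also get
\begin{equation}
\E_i=\Omega\max(p_2-p_1,0),\qquad \mathcal C=2\E_c+\Omega|p_2-p_1| .
\end{equation}

Since $\langle\psi_1|\dot\psi_1\rangle=-is\dot\varphi=-\langle\psi_2|\dot\psi_2\rangle$, Eq.~(\ref{Z}) becomes
\begin{align}
Z&=\sqrt{r_1(0)r_1(t)}\;z+\sqrt{r_2(0)r_2(t)}\;\bar z,\nonumber\\
z&=\Big[\sqrt{(1-s_0)(1-s)}+\sqrt{s_0s}\,e^{-i(\varphi-\varphi_0)}\Big]e^{i\gamma},
\qquad \gamma(t)=\int_0^t\frac{\E}{\mathcal C}\,\dot\varphi\,dt' ,
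\label{qubit}
\end{align}
where the subscript $0$ marks initial values. For a pure initial state and a whole number of turns of $\varphi$, this reduces to
\begin{equation}
\Phi_g=\int\frac{\E}{\mathcal C}\,d\varphi
=\int\frac{\E_c+\E_i}{2\E_c+\Omega|p_2-p_1|}\,d\varphi \pmod{2\pi}.
\label{compact}
\end{equation}

Equation~(\ref{compact}) is the familiar solid-angle formula written in thermodynamic variables. No master equation was used, so it covers energy exchange, memory effects and driving, and it answers the question of Ref.~\cite{LV}. For $p_2>p_1$ the integrand is $1-\E_c/(2\E_c+\E_i)$, and $\dot\varphi=\Omega$ returns Eq.~(\ref{LV}). A relaxing qubit, however, eventually has $p_2<p_1$. There $\E_i=0$ and $\E_c=\Omega Rs$ do not determine $s$, so a third quantity such as $\mathcal C$ is unavoidable.

\subsection{Ergotropy from the GP in Any Dimension}

To invert Eq.~(\ref{Zint}) we must tell the precession generated by $H$ from the action of the bath. We shall use the fact that precession goes on oscillating, while relaxation does not.

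We call a real function of $t$ \emph{tame} if, for large $t$, it is definable in the Pfaffian closure of the real field with restricted analytic functions. This structure is o-minimal and closed under antiderivatives~\cite{Speissegger}. Only the following consequences are needed~\cite{Speissegger,vdD}, all understood for large $t$.

\begin{itemize}
\item[(T1)] Constants and $t$ are tame. Tameness is preserved by arithmetic operations, $\exp$, $\log$, differentiation and integration. It is also preserved by taking the ordered real roots of a polynomial with tame coefficients, and by applying $\sin$ or $\cos$ to a bounded function.
\item[(T2)] A tame function is eventually continuously differentiable. It is eventually positive, negative or identically zero, and it has a limit in $[-\infty,\infty]$.
\end{itemize}

Complex functions, vectors and matrices are tame if all their real components are. We call an evolution \emph{admissible} if

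\begin{itemize}
\item[(A1)] $\tilde\rho(t)$ is real analytic on $[0,\infty)$ and tame;
\item[(A2)] $r_1(t),\dots,r_n(t)$ are positive and simple at all finite times.
\end{itemize}

We call it \emph{thermalizing} if $\rho(t)\to f(H)$ for some $f$ that is strictly decreasing on the spectrum of $H$. This includes Gibbs states at all temperatures $0<T<\infty$, and $H$ may be degenerate.

These conditions cover the usual models. In a master equation with detailed balance~\cite{Davies,Alicki}, $\dot\rho=-i[H,\rho]+\mathcal D\rho$, the dissipator commutes with $[H,\cdot\,]$ and is self-adjoint for a suitable scalar product. Then $\tilde\rho(t)=e^{t\mathcal D}\rho(0)$ is a sum of real exponentials, and (A1) holds for all values of the rates. The evolution thermalizes if the Gibbs state is the only stationary state. Condition (A1) also holds for $e^{\Gamma(t)\mathcal D}$ with $\Gamma\ge0$ analytic and tame, but not necessarily monotonic. In particular, it holds for the ohmic dephasing factors $e^{-\kappa t}$ and $(1+\Lambda^2t^2)^{-a}$ at high and zero temperature.

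In all these models (A2) holds for almost every initial state. Indeed, $\tilde\rho(t)=\mathcal M_t\rho(0)$, where the $\mathcal M_t$ are invertible positive maps that fix a state of full rank, and therefore preserve full rank. Degenerate matrices form a semialgebraic set $\Sigma$ of codimension three among Hermitian matrices of unit trace. Initial states that ever reach $\Sigma$ lie in the image of $\Sigma\times[0,\infty)$ under the smooth map $(X,t)\mapsto\mathcal M_t^{-1}X$, which is a null set.

Pure states are covered too when each coherence is simply multiplied by a positive factor. This is the case for dephasing, and for thermal relaxation with distinct transition frequencies. If every level is populated, the basis phases can be chosen to make all off-diagonal entries of $\tilde\rho(t)$ positive. Then $r_1(t)$ is simple by the Perron--Frobenius theorem.

The derivation now has three steps.

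\emph{Step 1: a work distribution.} In an admissible evolution, $r_k$ and $\phi_k$ are analytic for $k\le n$. The eigenvalue $r_k$ is tame, and so is the projector
\begin{equation}
Q_k=\frac{\operatorname{adj}(r_k-\tilde\rho)}{\Tr\operatorname{adj}(r_k-\tilde\rho)} .
\end{equation}
By (T2), the $Q_k(t)$ converge to mutually orthogonal rank-one projectors $Q_k^\infty$. We put $E_k^\infty=\Tr HQ_k^\infty$ and define the probability distribution
\begin{equation}
P(\omega)=\sum_{m,\;k\le n:\ \epsilon_m-E_k^\infty=\omega}r_k(0)\,|\langle m|\psi_k(0)\rangle|^2 .
\label{P}
\end{equation}
The state $\rho_*=\sum_k r_k(0)Q_k^\infty$ is unitarily equivalent to $\rho(0)$. The mean of $P$ therefore satisfies
\begin{equation}
\mathcal W\equiv\sum_\omega\omega P(\omega)=\Tr H\big(\rho(0)-\rho_*\big)\le\E(0).
\label{W}
\end{equation}
If the evolution thermalizes, then $r_k(t)\to f(\epsilon_k)$, and so $f(H)Q_k^\infty=f(\epsilon_k)Q_k^\infty$. Since $f$ is injective, $E_k^\infty=\epsilon_k$ and $\mathcal W=\E(0)$. In this case $\rho_*$ is passive, and $P$ is the two-point-measurement distribution~\cite{Talkner} of the work needed to charge it to $\rho(0)$. For a pure state that decays to the ground level at zero temperature, we likewise have $E_1^\infty=\epsilon_1$ and $\mathcal W=\E(0)$.

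\emph{Step 2: separation of frequencies.} For real $\omega$, let $\mathcal A_\omega$ be the space of analytic functions on $[0,\infty)$ that, for large $t$, are finite sums of terms
\begin{equation}
g(t)\,e^{-i\theta(t)},\qquad g\text{ tame},\quad\theta\text{ real and tame},\quad\theta(t)/t\to\omega .
\label{terms}
\end{equation}
Clearly $\mathcal A_\omega\mathcal A_{\omega'}\subset\mathcal A_{\omega+\omega'}$ and $\overline{\mathcal A_\omega}=\mathcal A_{-\omega}$. We claim that, for finite sums,
\begin{equation}
\sum_\omega F_\omega=0,\quad F_\omega\in\mathcal A_\omega
\quad\Longrightarrow\quad F_\omega(t)=0\ \text{ for all }\omega\text{ and all }t\ge0 .
\label{sep}
\end{equation}
This rests on the independence of exponentials over a Hardy field, which is known (see Sec.~4 of Ref.~\cite{ADH}). We include the short argument.

By (T1) and (T2), complex tame functions form a field once we identify those that agree for large $t$. Suppose that $\theta_1,\dots,\theta_N$ have pairwise unbounded differences, and that the $e^{-i\theta_j}$ are linearly dependent over this field. Take a shortest relation $\sum_j g_je^{-i\theta_j}=0$. It has at least two terms, and after division by the first we may assume $g_1=1$ and $\theta_1=0$. Differentiation gives a shorter relation, so its coefficients $\dot g_j-i\dot\theta_jg_j$ all vanish. Thus $g_2e^{-i\theta_2}$ is a nonzero constant $c$, and $\cos\theta_2=\operatorname{Re}(c/g_2)$ is tame. But $\theta_2$ is continuous and unbounded, so its cosine changes sign at arbitrarily large times. This contradicts (T2).

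In the sum in Eq.~(\ref{sep}), terms whose phases have bounded difference can be merged by (T1). Such terms always have the same $\omega$. The independence just proved shows that each $F_\omega$ vanishes for large $t$. By analyticity it vanishes for all $t\ge0$, as claimed.

\emph{Step 3: the components of $Z$.} Equation~(\ref{Zint}) reads $Z=\sum_{m,k}f_{mk}$, with analytic terms
\begin{equation}
f_{mk}(t)=\sqrt{r_k(0)r_k(t)}\,\langle\phi_k(0)|m\rangle\langle m|\phi_k(t)\rangle\,
e^{-i\int_0^t(\epsilon_m-E_k)dt'} .
\end{equation}
Choose a unit vector $e_k$ in the range of $Q_k^\infty$. For large $t$, $v_k=Q_ke_k/\|Q_ke_k\|$ is a tame unit vector, and $\phi_k=e^{i\alpha_k}v_k$ with $\dot\alpha_k=i\langle v_k|\dot v_k\rangle$. Hence $\alpha_k$ is tame. Each real component of $\dot v_k$ has a limit, which must be zero because $v_k$ is bounded. Therefore $\alpha_k/t\to0$.

It follows that $f_{mk}$ has the form~(\ref{terms}), with $\theta=\int_0^t(\epsilon_m-E_k)dt'-\alpha_k$ and $\omega=\epsilon_m-E_k^\infty$. Moreover, $f_{mk}(0)=r_k(0)|\langle m|\psi_k(0)\rangle|^2$. Collecting equal frequencies, we obtain
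\begin{equation}
Z=\sum_\omega Z_\omega,\qquad Z_\omega\in\mathcal A_\omega,\qquad Z_\omega(0)=P(\omega).
\label{dec}
\end{equation}

It remains to dispense with the modulus of $Z$. Let a second admissible evolution, marked by primes, have the same GP on an interval. Then $Z\bar Z'-\bar ZZ'$ vanishes on that interval, and hence on $[0,\infty)$. By Eq.~(\ref{sep}), each of its components
\begin{equation}
\sum_\omega\big(Z_\omega\overline{Z'_{\omega-\nu}}-\overline{Z_\omega}\,Z'_{\omega+\nu}\big)\in\mathcal A_\nu
\end{equation}
vanishes identically. At $t=0$ this gives
\begin{equation}
\sum_\omega P(\omega)\big[P'(\omega-\nu)-P'(\omega+\nu)\big]=0\qquad\text{for all }\nu .
\label{sym}
\end{equation}
In other words, the difference of two independent samples from $P$ and $P'$ is symmetrically distributed about zero. Its mean vanishes, so $\mathcal W=\mathcal W'$. Together with Step 1, this proves our main result.

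\begin{theorem}\label{main}
Consider two admissible evolutions, whose dimensions, Hamiltonians, initial states and environments may all differ. If their geometric phases agree on a time interval of positive length, then $\mathcal W=\mathcal W'$. Thus $\mathcal W$ is a functional of the geometric phase alone. It satisfies $\mathcal W[\Phi_g]\le\E(0)$ for every admissible evolution, and
\begin{equation}
\mathcal W[\Phi_g]=\E(0)
\end{equation}
for every admissible evolution that thermalizes.
\end{theorem}

Neither (A1) nor (A2) can simply be dropped. An inverted qubit without coherence relaxes with fixed eigenvectors. It has positive ergotropy but, like the Gibbs state, acquires no GP. Its eigenvalues cross, in violation of (A2).

As for (A1), take a coherent thermalizing qubit and assign the Hamiltonian $2H$ to the same path $\rho(t)$. The GP is unchanged and the ergotropy doubles, but $\tilde\rho$ now oscillates forever. The Hamiltonian in Theorem~\ref{main} is thus the one that generates the actual precession at long times, including any Lamb shift.

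It is also essential that the theorem refers to the time at which the phase starts to accumulate. For a pure initial state, replace $\rho(t)$ by $\eta\rho(t)+(1-\eta)I/d$ with $\eta=(1+e^{-\kappa t})/2$. The hypotheses and the GP are preserved, while $\E(t)$ is multiplied by $\eta(t)$. To obtain $\E(t_0)$, one applies the theorem to the evolution that starts at $t_0$, provided it is admissible.

\subsection{Coherent and Incoherent Ergotropy}

We now fix $H$ and assume that the transition frequencies $\epsilon_m-\epsilon_l$, $m\ne l$, are all distinct. We call an admissible evolution \emph{decohering} if every $Q_k^\infty$ projects on an energy eigenstate. This holds under thermalization, and also under complete pure dephasing of a state with distinct populations.

Label each initial eigenvector by the level to which it is carried, and complete the basis if $n<d$. Then $\rho(0)=\sum_lq_l|u_l\rangle\langle u_l|$. The matrix $B_{ml}=|\langle m|u_l\rangle|^2$ is doubly stochastic, and
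\begin{equation}
a_{ml}\equiv P(\epsilon_m-\epsilon_l)=q_lB_{ml}\quad(m\ne l),\qquad p_m=\sum_lB_{ml}\,q_l .
\label{a}
\end{equation}
The spectrum $q$ and the populations $p$ fix both $\E_c$ and $\E_i$. We show in three cases that they agree for two decohering evolutions that satisfy Eq.~(\ref{sym}).

\emph{A qubit with coherence.} Here $B_{12}=B_{21}=b$, with $0<b<1$ and $q_1\ne q_2$. At $\nu=\Omega$ and $\nu=2\Omega$, Eq.~(\ref{sym}) reads
\begin{equation}
(q_1-q_2)\,b\,(1-b')=(q_1'-q_2')\,b'(1-b),\qquad bb'\,(q_1q_2'-q_2q_1')=0 .
\end{equation}
The first equation excludes $b'=0$. The second then gives $q'=q$, and the first gives $b'=b$.

\emph{Two pure states that populate every level.} For some $l$ and $l'$ we have $P(\epsilon_m-\epsilon_l)=p_m$ and $P'(\epsilon_m-\epsilon_{l'})=p'_m$. The difference of two samples has extreme values $\epsilon_{l'}-\epsilon_l\pm(\epsilon_d-\epsilon_1)$, so symmetry forces $l=l'$. Equation~(\ref{sym}) at $\nu=\epsilon_m-\epsilon_j$ then gives $p_mp'_j=p_jp'_m$. Hence $p'=p$.

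\emph{A generic mixed state.} As in the reconstruction of signals from their Fourier phase~\cite{Hayes}, we regard Eq.~(\ref{sym}) as a finite linear system for $P'$. It has $N=d(d-1)+1$ unknowns, one for each transition frequency and one for zero. The distribution $P$ is always a solution. If the rank is $N-1$, normalization forces $P'=P$.

Let $M$ be the sum of the squares of the minors of order $N-1$. It is a polynomial in $q$ and in the entries of the projectors $|u_l\rangle\langle u_l|$. To see that it is not identically zero, take $q_1=1$ and $u_1=|d\rangle$. Then $P$ is concentrated at the largest frequency $\omega_*=\epsilon_d-\epsilon_1$. Equation~(\ref{sym}) gives $P'(\omega_*-\nu)=P'(\omega_*+\nu)=0$ for all $\nu>0$, so the rank is $N-1$.

The parameters range over a simplex times a flag manifold, a connected space of dimension $d^2-1$. The set on which $M$ or some $a_{ml}$ vanishes is therefore null. The state space has the same dimension, so the image of this set is a null set of states.

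Outside that set, $a'_{ml}=a_{ml}>0$, and in particular all $q_l$ and $q_l'$ are positive. Double stochasticity gives $\sum_{l\ne m}B_{ml}=\sum_{l\ne m}B_{lm}$. In terms of $y_l=1/q_l$, this reads
\begin{equation}
\sum_{l\ne m}\big(a_{ml}\,y_l-a_{lm}\,y_m\big)=0 .
\label{markov}
\end{equation}
Equation~(\ref{markov}) is the stationarity condition of a Markov chain with positive rates $a_{ml}$. Its solution is unique up to a factor, which is fixed by $\sum_lq_l=1$. Hence $q'=q$. Equation~(\ref{a}) gives the off-diagonal entries of $B$, and normalization gives the diagonal ones. We have proved the following.

\begin{theorem}\label{parts}
Let $H$ have distinct transition frequencies. Consider two decohering evolutions with Hamiltonian $H$ and possibly different environments, whose geometric phases agree on an interval of positive length. Assume that (i) $d=2$ and $\rho(0)$ has nonzero coherence, or (ii) both initial states are pure and populate every level, or (iii) $\rho(0)$ lies outside a null set that depends only on $H$. Then $P=P'$, and the two initial states have the same spectrum, the same populations, the same $\E_c$ and the same $\E_i$.
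\end{theorem}

One does not need to know whether the environment exchanges energy with the system or only dephases it.

\subsection{Explicit Formulas and Finite Data}

Near equilibrium the functional $\mathcal W$ has a closed form. Let $H$ be nondegenerate, and let $\rho_\beta$ be a Gibbs state with $0<\beta<\infty$. Suppose that $\tilde\rho(t)=\rho_\beta+\sum_je^{-\kappa_jt}X_j$, a finite sum with fixed rates $\kappa_j>0$ and sufficiently small Hermitian $X_j$.

Consider the series $\sum c_{\kappa\omega}e^{-\kappa t-i\omega u}$. Here $\kappa$ runs over nonnegative integer combinations of the $\kappa_j$, and $\omega$ over integer combinations of the transition frequencies. With the norm $\sum(1+\kappa+|\omega|)|c_{\kappa\omega}|$, these series form a Banach algebra.

The eigenvalues $r_k$ and the unit eigenvectors $v_k$ with $\langle k|v_k\rangle>0$ are convergent power series in the entries of $\tilde\rho-\rho_\beta$. They therefore belong to the algebra, and are close in norm to their limits. The function $E_k-\epsilon_k+i\langle v_k|\dot v_k\rangle$ is a small, absolutely summable series with no constant term. Its integral from $0$ to $t$ is thus a small element of the algebra, because every rate in it is at least $\min_j\kappa_j$.

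Define $Z(t,u)$ by replacing $e^{-i(H-\epsilon_k)t}$ with $e^{-i(H-\epsilon_k)u}$ in Eq.~(\ref{Zint}). Since $\phi_k=v_k\exp(-\int_0^t\langle v_k|\dot v_k\rangle dt')$, we have $\|Z-1\|<1$. Hence $\operatorname{Im}\log Z$ belongs to the algebra. At $u=t$ it equals $\Phi_g(t)$. Also $Z(0,u)=\sum_\omega P(\omega)e^{-i\omega u}$, so its derivative in $u$ at the origin is $-\E(0)$. We obtain the absolutely convergent sum rule
\begin{equation}
\Phi_g(t)=\sum_{\kappa,\omega}c_{\kappa\omega}\,e^{-\kappa t-i\omega t},
\qquad
\E(0)=i\sum_{\kappa,\omega}\omega\,c_{\kappa\omega}.
\label{sumrule}
\end{equation}
The ergotropy is the first frequency moment of the spectral lines of the GP, and their widths drop out.

As a check, take a qubit with thermal populations and a small coherence that decays at rate $\kappa$. To first order in $s_0$, Eq.~(\ref{qubit}) gives
\begin{equation}
\Phi_g(t)=Rs_0\Big[\frac{\Omega}{2\kappa}\big(1-e^{-2\kappa t}\big)-e^{-\kappa t}\sin\Omega t\Big].
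\end{equation}
Equation~(\ref{sumrule}) returns $\Omega Rs_0$, which is the initial ergotropy.

For a pure qubit, a few cycles suffice even far from equilibrium. Let $\dot\varphi=\Omega$ and $\tau=2\pi/\Omega$. By Eq.~(\ref{compact}), the GP after $j$ cycles is $\Phi_j=\gamma(j\tau)$ modulo $2\pi$. Each increment lies in $(0,2\pi)$, so the unwrapping is unambiguous. Moreover, $\gamma(0)=0$, $\dot\gamma=\Omega s$ and $\dot\gamma(0)=\E(0)$. We differentiate at $t=0$ the polynomial that interpolates $\gamma$ at $0,\tau,\dots,N\tau$. For $s\in C^N$, the Lagrange remainder gives
\begin{equation}
\bigg|\,\E(0)-\frac1\tau\sum_{j=1}^N\frac{(-1)^{j-1}}{j}\binom Nj\Phi_j\bigg|
\le\frac{\Omega\,\tau^N}{N+1}\max_{0\le t\le N\tau}\big|s^{(N)}(t)\big| .
\label{cycles}
\end{equation}
If the bath acts at rate $\kappa$, so that $s$ is a fixed smooth function of $\kappa t$, the error is of order $\Omega(\kappa/\Omega)^N$ at fixed $N$. The case $N=1$ is the weak-coupling estimate implied by Ref.~\cite{LV}. Each further cycle removes one more order of the environmental correction, without a model of the bath. For instance, $(4\Phi_1-\Phi_2)/2\tau$ has an error of second order. Phase errors of size $\delta$ add at most $2^N\delta/\tau$.

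Finally, finitely many phases suffice within any compact analytic model. The argument is in the spirit of Sontag's work on parameter identification~\cite{Sontag}. Consider admissible thermalizing evolutions with initial states of fixed rank, labelled by $\lambda$ in a compact box $K\subset\mathbb R^p$. Assume that $H_\lambda$ and $\rho_\lambda(t)$ are jointly analytic near $K\times\{0\}$. For small $T>0$ we have $\operatorname{Re}Z>0$ near $K\times[0,T]$, and the GP $\Phi_\lambda(t)$ is jointly analytic there.

The ring of functions analytic near the compact box $K\times K$ is Noetherian~\cite{Frisch}. The ideal generated by the functions $\Phi_\lambda(t)-\Phi_\mu(t)$, $0\le t\le T$, is therefore generated by those at finitely many times $t_1,\dots,t_J$. Where these $J$ functions vanish, Theorem~\ref{main} gives $\E_\lambda(0)=\E_\mu(0)$.

The ergotropy is a continuous semialgebraic function of $H$ and $\rho$. The \L{}ojasiewicz inequality states that, for continuous subanalytic functions $g,h$ on a compact set with $h^{-1}(0)\subset g^{-1}(0)$, one has $|g|\le C|h|^\alpha$ for some $C,\alpha>0$~\cite{BM}. Hence
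\begin{equation}
|\E_\lambda(0)-\E_\mu(0)|\le C\max_{j\le J}|\Phi_\lambda(t_j)-\Phi_\mu(t_j)|^\alpha
\qquad\text{for all }\lambda,\mu\in K .
\label{holder}
\end{equation}
Some restriction such as compactness is needed. For a fixed noninverted qubit whose dephasing rate tends to infinity, Eq.~(\ref{qubit}) gives $\Phi_g\to0$ uniformly in time, while $\E(0)$ does not change.

\section{Conclusions}

The link between geometric phase and ergotropy is not confined to two levels, pure states or pure dephasing. For a qubit, it takes the form of Eqs.~(\ref{qubit}) and~(\ref{compact}) under arbitrary dynamics. In any finite dimension, a single functional of the GP bounds the initial ergotropy from below for all admissible evolutions, and equals it for those that thermalize. Energy exchange is what ensures this equality, because it leads the eigenvectors to their passive arrangement. For a known Hamiltonian with distinct transition frequencies, the GP of almost every state also fixes the coherent and incoherent parts.

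Theorems~\ref{main} and~\ref{parts} concern the information contained in the phase, and they use analytic continuation. We have explicit inversions only near equilibrium and for a pure qubit, and the proof of Eq.~(\ref{holder}) gives no values for $J$, $C$ or $\alpha$. We do not claim that measuring the GP of a mixed state costs less than tomography. Effective error bounds in higher dimensions remain open, as does the inverse problem for environments whose memory keeps oscillating.

\end{document}
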